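\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\Sphere}{{\mathbb S}}
\newcommand{\Complex}{{\mathbb C}}
\newcommand{\Integers}{{\mathbb Z}}
\newcommand{\mcr}{{\mathcal R}}
\newcommand{\mch}{{\mathcal H}}
\newcommand{\mci}{{\mathcal I}}
\newcommand{\mcl}{{\mathcal L}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\Nim}{N^{\operatorname{im}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\odd}{\operatorname{odd}}

\title[Purely imaginary resonances in even dimensions]
{The number of purely imaginary resonances in even-dimensional potential scattering}
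\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the purely imaginary resonances of $-\Delta+V$ on $\Real^d$, where
$d$ is even and $V$ is real and compactly supported. There are finitely many on
each sheet of the logarithmic cover as soon as $V$ has one sign in an outer
layer. With no sign condition the optimal bound for their counting function is
$O(r^d)$, the same as for all resonances on the sheet: we construct smooth
potentials with at least $r^d(\log r)^{-C}$ of them on each nonphysical sheet,
and others which violate any prescribed $o(r^d)$ bound. We also determine which
finite sets of purely imaginary points can be resonances of a potential
$V\leq 0$ with one negative eigenvalue. These sets can be arbitrarily large,
which corrects a statement of Christiansen and Hislop.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how many purely imaginary resonances a
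Schr\"odinger operator can have in even dimensions. We find the optimal order of
growth for real potentials of arbitrary sign, and we weaken the sign condition
under which the number is known to be finite.

Throughout, $d\geq 2$ is even and $V\in L^\infty_0(\Real^d;\Real)$, the space of
bounded real functions with compact support. Put $H_V=-\Delta+V$, and let $N_V$
be the number of negative eigenvalues of $H_V$. The resolvent
$R_V(\lambda)=(H_V-\lambda^2)^{-1}$, cut off on both sides, continues
meromorphically from $0<\arg\lambda<\pi$ to the logarithmic cover $\Lambda$ of
$\Complex\setminus\{0\}$. Its poles are the {\em resonances}. The $m$th sheet is
$\Lambda_m=\{m\pi<\arg\lambda<(m+1)\pi\}$, and its {\em purely imaginary} points are
$$\lambda_{m,\sigma}=e^{i(m\pi+\pi/2)}\sigma,\qquad \sigma>0.$$
For $m\neq0$ we set
$$\Nim_{V,m}(r)=\#\{\sigma\leq r:\ \lambda_{m,\sigma}\text{ is a resonance of }H_V\}.$$
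Vodev \cite{vodev1,vodev2} proved that $\Lambda_m$ contains at most
$C_{V,m}r^d$ resonances with $0<|\lambda|\leq r$, for $r\geq1$, counted with
multiplicity. In particular
\begin{equation}\label{eq:vodev}
\Nim_{V,m}(r)\leq C_{V,m}\,r^d,\qquad r\geq 1.
\end{equation}
Christiansen and Hislop \cite[Theorem 1.1]{ch-hi} showed that $\Nim_{V,m}$
vanishes if $V\geq0$, and stated that it is at most $N_V$ if $V\leq0$. Our main
result is that, once the sign condition is removed, the rate in
(\ref{eq:vodev}) cannot be improved at all.

\begin{thm}\label{thm:growth}
Let $V_0\in L^\infty_0(\Real^d;\Real)$ be supported in $\{|x|\leq a\}$, and let
$a'>a>0$. Each of the following holds for $V=V_0+W$ with a suitable
$W\in C_c^\infty(\Real^d;\Real)$, which is supported in $\{a\leq|x|\leq a'\}$ and
may be taken arbitrarily small in the $C^\infty$ topology.
\begin{enumerate}
\item[(i)] For every $m\neq0$ there is a $C_m$ so that
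$\Nim_{V,m}(r)\geq r^d(\log r)^{-C_m}$ for all large $r$. In particular,
$\log\Nim_{V,m}(r)/\log r\to d$ as $r\to\infty$.
\item[(ii)] For a positive function $h(r)=o(r^d)$ given in advance,
$$\limsup_{r\to\infty}\frac{\Nim_{V,m}(r)}{h(r)}=\infty\quad\text{for every }m\neq0.$$
\end{enumerate}
\end{thm}

These lower bounds count distinct points. We do not know whether a single
potential can have $\limsup \Nim_{V,m}(r)/r^d>0$.

The potentials we construct oscillate near the outer boundary of their support.
The first part of the next theorem shows that changes of sign further inside can
produce only finitely many purely imaginary resonances.

\begin{thm}\label{thm:sign}
Let $V\in L^\infty_0(\Real^d;\Real)$.
\begin{enumerate}
\item[(i)] Suppose there are a bounded open set $\Omega$, possibly empty, an
$\epsilon>0$, and a choice of sign so that $\pm V\geq0$ outside $\Omega$ and
$\pm V\geq\epsilon$ in a neighborhood of $\partial\Omega$. Then there is a
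$\sigma_0$ so that no $\lambda_{m,\sigma}$ with $m\neq0$ and $\sigma>\sigma_0$ is a
resonance. Each sheet contains only finitely many purely imaginary resonances.
\item[(ii)] Suppose $V\leq0$. If $\lambda_{m,\sigma}$ is a resonance and $m\neq0$,
then $H_V$ has an eigenvalue strictly below $-\sigma^2$. If $-\sigma^2$ is not an
eigenvalue, then the number of $m\geq1$ for which $\lambda_{m,\sigma}$ is a
resonance is at most the number of eigenvalues below $-\sigma^2$.
\end{enumerate}
\end{thm}

Part (ii) bounds the number of sheets for a given modulus. It does not bound the
number of moduli on a given sheet, and no bound for that in terms of $N_V$ exists.

\begin{thm}\label{thm:prescribe}
Let $0<\sigma_1<\dots<\sigma_n$ and $m_1,\dots,m_n\in\Integers\setminus\{0\}$.
There is a $V\in C_c^\infty(\Real^d)$ with $V\leq0$ and $N_V=1$ for which every
$\lambda_{m_j,\sigma_j}$ is a resonance.
\end{thm}

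Together with Theorem \ref{thm:sign}(ii), this shows that a finite set of points
$\lambda_{m,\sigma}$ with $m\geq1$ consists of resonances of some $V\leq0$ with
$N_V=1$ if and only if the points have distinct moduli. It also shows that the
bound by $N_V$ in \cite[Theorem 1.1]{ch-hi} is false; we refer here to the arXiv
version of that paper. The gap in its proof is identified in Section
\ref{s:sign}. The result of \cite{ch-hi} for $V\geq0$, and finiteness on each
sheet for $V\leq0$, are correct.

The study of purely imaginary resonances goes back to Lax and Phillips
\cite{l-p}. In odd dimensions $d\geq3$, they and Vasy \cite{vasy} obtained at
least $cr^{d-1}$ such resonances for potentials of one sign which are bounded away
from $0$ on a ball. In odd dimensions the resonances are symmetric about the
imaginary axis, so a simple resonance on the axis stays there when $V$ is
perturbed. In even dimensions the symmetry exchanges $\Lambda_m$ and
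$\Lambda_{-m}$ instead, and each purely imaginary resonance imposes a condition
on $V$. Beale \cite{beale} showed that Dirichlet and Neumann obstacles have none
on $\Lambda_{\pm1}$, and this was extended to all sheets in \cite{ch-hi}.

The closest analogs of Theorem \ref{thm:growth} that we know of are
one-dimensional. Zworski \cite[Proposition 7]{zworski} found a smooth potential
with infinitely many purely imaginary resonances. Belov and Gubkin \cite{be-gu}
showed that on the half line any Blaschke sequence in an angle about the negative
imaginary axis consists of resonances of some potential. Their proof uses the
characterization of Jost functions, which is not available to us. For the number
of {\em all} resonances on $\Lambda_m$, order of growth $d$ is known for generic
potentials \cite{ch-hi2} and for potentials of one sign \cite{ch}, and Cunningham
\cite{cunningham} has found the sharp constant in Vodev's bound. These results
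do not place any resonances on the imaginary axis.

Section \ref{s:reduction} recalls a criterion for $\lambda_{m,\sigma}$ to be a
resonance. Theorems \ref{thm:sign}, \ref{thm:prescribe} and \ref{thm:growth} are
proved in Sections \ref{s:sign}, \ref{s:prescribe} and \ref{s:growth}, which are
independent of one another.

\section{Reduction to an operator on the sphere}\label{s:reduction}

In this section we fix notation and collect some standard facts. For $\sigma>0$
put $G=(-\Delta+\sigma^2)^{-1}$. For $g\in L^2(\Sphere^{d-1})$ put
$$(Eg)(x)=\int_{\Sphere^{d-1}}e^{\sigma x\cdot\omega}g(\omega)\,d\omega,\qquad
(\mcr g)(\omega)=g(-\omega).$$
The adjoint $E^*$ is defined on compactly supported functions. Let $\mch_l$ be the
space of spherical harmonics of degree $l$, with orthogonal projection $\Pi_l$.
Then
\begin{equation}\label{eq:E}
(Eg)(r\omega)=\sum_{l\geq0}v_l(r)(\Pi_lg)(\omega),\qquad
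v_l(r)=(2\pi)^{d/2}(\sigma r)^{1-d/2}I_\nu(\sigma r),
\end{equation}
where $\nu=l+d/2-1$ and $I_\nu$ is the modified Bessel function. We write
$f\otimes f=\langle\cdot,f\rangle f$.

For $m\neq0$ the continuation formula for the free resolvent (see
\cite[Chapter 1]{melrose} or \cite[Section 6]{ch-hi}) reads
\begin{equation}\label{eq:cont}
R_0(\lambda_{m,\sigma})=G+\frac{1}{i\kappa}E\mcr E^*,\qquad
\kappa=\kappa_m(\sigma)=\frac{2(-1)^{d/2-1}(2\pi)^{d-1}}{m\,\sigma^{d-2}}.
\end{equation}
A point $\lambda\in\Lambda$ is a resonance if and only if
\begin{equation}\label{eq:state}
u=-R_0(\lambda)Vu
\end{equation}
has a nonzero solution $u\in L^2_{\operatorname{loc}}$; see \cite[Section 3]{ch}.
Taking complex conjugates shows that $\Nim_{V,-m}=\Nim_{V,m}$.

If $-\sigma^2$ is not an eigenvalue of $H_V$, write $R=(H_V+\sigma^2)^{-1}$ and
$$\Phi_V=E-RVE,\qquad M_V=E^*V\Phi_V=E^*VE-E^*VRVE.$$
The operator $M_V$ on $L^2(\Sphere^{d-1})$ has a smooth, real, symmetric kernel.

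\begin{lemma}\label{l:basic}
Suppose $-\sigma^2$ is not an eigenvalue of $H_V$.
\begin{enumerate}
\item[(a)] If $M_V+i\kappa\mcr$ has a nontrivial null space, then
$\lambda_{m,\sigma}$ is a resonance.
\item[(b)] If $0\leq W\in L^\infty_0$ and $\|W\|_\infty\|R\|<1$, then
$$M_{V-W}=M_V-T^*T,\qquad T=(I-W^{1/2}RW^{1/2})^{-1/2}W^{1/2}\Phi_V.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g\neq0$ be in the null space and $u=\Phi_Vg$. Then $u=Eg-GVu$ and
$E^*Vu=-i\kappa\mcr g\neq0$, so $u$ is a nonzero solution of (\ref{eq:state}).
For (b), the resolvent identity gives $\Phi_{V-W}=\Phi_V+RW\Phi_{V-W}$. Hence
$M_{V-W}=M_V-\Phi_V^*W\Phi_{V-W}$ and
$W^{1/2}\Phi_{V-W}=(I-W^{1/2}RW^{1/2})^{-1}W^{1/2}\Phi_V$.
\end{proof}

Both of our constructions end with the Poincar\'e--Miranda theorem \cite{kulpa}.
It says that a continuous map from a product of $k$ compact intervals to
$\Real^k$ has a zero if, for each $j$, its $j$th component has opposite signs on
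the two faces where the $j$th variable is at an endpoint.

\section{Purely imaginary resonances under sign conditions}\label{s:sign}

In this section we prove Theorem \ref{thm:sign}. As in \cite{ch-hi}, we use that
the two terms of (\ref{eq:cont}) are symmetric and skew-symmetric, respectively.
The idea that a sign condition is needed only near the boundary comes from work
of Sylvester \cite{sylvester} and Kirsch \cite{kirsch} on transmission eigenvalues.

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Let $u\neq0$ solve (\ref{eq:state}) at $\lambda_{m,\sigma}$. Then $Vu\neq0$ and
$(H_V+\sigma^2)u=0$.

(i) Pairing (\ref{eq:state}) with $Vu$ and taking real parts gives
$$\Big|\int V|u|^2\Big|=\langle GVu,Vu\rangle\leq\sigma^{-2}\|V\|_\infty\int|V||u|^2.$$
Let $\mathcal N$ be an open neighborhood of $\partial\Omega$ on which
$\pm V\geq\epsilon$. Choose a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ near
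the compact set $K=\Omega\setminus\mathcal N$. From the equation for $u$,
$$\int|\nabla(\chi u)|^2+(V+\sigma^2)|\chi u|^2=\int|\nabla\chi|^2|u|^2\leq C\int|V||u|^2.$$
Since $V$ has one sign outside $K$, for large $\sigma$ we find
$$\int|V||u|^2\leq\Big|\int V|u|^2\Big|+2\int_K|V||u|^2\leq C\sigma^{-2}\int|V||u|^2,$$
with $C$ independent of $m$. This bounds $\sigma$, and finiteness follows from
(\ref{eq:vodev}).

(ii) Consider the self-adjoint operators $A=I-|V|^{1/2}G|V|^{1/2}$ and
$B=|V|^{1/2}E\mcr E^*|V|^{1/2}$. By the Birman--Schwinger principle, $A$ has as
many negative eigenvalues as $H_V$ has eigenvalues below $-\sigma^2$, and $A$ is
invertible unless $-\sigma^2$ is an eigenvalue of $H_V$. The function
$f_m=|V|^{1/2}u$ satisfies $Bf_m=i\kappa_mAf_m$. If $f_{m'}$ comes in the same way
from a resonance $\lambda_{m',\sigma}$, then self-adjointness gives
$(\kappa_m+\kappa_{m'})\langle Af_m,f_{m'}\rangle=0$. Thus
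\begin{equation}\label{eq:neutral}
\langle Af_m,f_{m'}\rangle=0\quad\text{whenever }mm'>0.
\end{equation}
If $A$ is invertible, the $f_m$ with $m\geq1$ are eigenvectors of $A^{-1}B$ with
distinct eigenvalues, so they are linearly independent. By (\ref{eq:neutral})
their span meets the positive spectral subspace of $A$ only in $0$. This proves
the second assertion.

If $H_V$ has no eigenvalue below $-\sigma^2$, then $A\geq0$, and
(\ref{eq:neutral}) gives $Af_m=0$ and so $Bf_m=0$. The real analytic function
$E\mcr E^*Vu$ then vanishes on a set of positive measure, and hence everywhere.
Since $E$ is injective, $E^*Vu=0$ and $u=-GVu$. For $|x|>|y|$ the kernel $G(x,y)$
is a series in the functions $v_l(|y|)Y(y/|y|)$, $Y\in\mch_l$, all of which are
orthogonal to $Vu$. So $u$ has compact support, and $u=0$ by unique continuation.
This is a contradiction.
\end{proof}

In \cite[Section 6]{ch-hi} it is inferred from $Bf=i\kappa Af$ that $A$ has a null
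vector. One obtains only $\langle Af,f\rangle=0$, and this does not give $Af=0$
when $A$ is indefinite.

\section{Nonpositive potentials with one negative eigenvalue}\label{s:prescribe}

This section contains the proof of Theorem \ref{thm:prescribe}. We start with a
potential $V_0$ made of a narrow deep well and a shallow well. Each resonance is
then produced by one very weak bump far away.

If $\|M_{V_0}\|<|\kappa|/2$, a Neumann series gives, with $M=M_{V_0}$,
\begin{equation}\label{eq:K}
(M+i\kappa\mcr)^{-1}=(i\kappa)^{-1}\mcr+K,\qquad
K=\kappa^{-2}\mcr\big(M+i\kappa^{-1}M\mcr M+\cdots\big)\mcr.
\end{equation}
The kernel of $K$ is continuous. We denote it by $K_j(\omega,\omega')$ when
$(m,\sigma)=(m_j,\sigma_j)$. Fix a radial $\phi\in C_c^\infty(\{|x|<1\})$ with
$\phi\geq0$ and $\int\phi=1$.

\begin{lemma}\label{l:base}
There are a potential $0\geq V_0\in C_c^\infty(\Real^d)$ and closed arcs
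$\Gamma_1,\dots,\Gamma_n\subset\Sphere^{d-1}$, with the $2n$ sets $\pm\Gamma_j$
disjoint, so that:
\begin{enumerate}
\item[(a)] $H_{V_0}$ has an eigenvalue below $-\sigma_n^2$, and for some $c>0$
$$\int|\nabla u|^2+V_0|u|^2\geq c\int_{|x|\geq1}|x|^{-d-1}|u|^2$$
on a subspace of $H^1(\Real^d)$ of codimension one.
\item[(b)] For $(m,\sigma)=(m_j,\sigma_j)$ we have $\|M_{V_0}\|<|\kappa|/2$. Moreover
$\Re K_j(\omega,\omega)>0$ on $\Gamma_j$, and $\Im K_j(\omega,\omega)$ is positive
at one endpoint of $\Gamma_j$ and negative at the other.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta_0\geq0$ be the largest $\beta$ with $-\Delta-\beta\phi\geq0$. If $u$ has
mean zero on every sphere about the origin, then
$\int|\nabla u|^2\geq\int|\partial_ru|^2+|x|^{-2}|u|^2\geq\int(\beta_0\phi+|x|^{-2})|u|^2$.
Fix $\beta>\beta_0$ close to $\beta_0$, and for small $\rho$ put
$U(x)=\beta\rho^{-2}\phi(x/\rho)$. For such $u$ we then have
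\begin{equation}\label{eq:nonradial}
\int U|u|^2\leq(1-\epsilon)\int|\nabla u|^2,\qquad\int|x|^{-2}|u|^2\leq\int|\nabla u|^2,
\end{equation}
with $\epsilon>0$ independent of $\rho$. By Sturm's theory, the regular radial
solution of $(\Delta+\beta\phi)u=0$ has a zero, while that of
$(\Delta+\beta_0\phi)u=0$ has none. We may therefore assume that its first zero
$r_0$ exceeds $1$. The operator $H_{-U}$ has negative spectrum, all of which tends
to $-\infty$ as $\rho\to0$. Define $\tau$ by
$$\tau^{-1}=|\Sphere^{d-1}|^{-1}\int_{\rho r_0}^1r^{1-d}\,dr.$$
As $\rho\to0$ we have $\tau\to0$ and $\rho^d=o(\tau)$.

We compute $M_{-U}$ for fixed $\sigma$. Write
$e^{\sigma x\cdot\omega}=\Theta(x)+r_\omega(x)$, where $\Theta$ is the mean over
spheres about the origin, and let $R=(H_{-U}+\sigma^2)^{-1}$. For $|x|>\rho$ the
radial solution $\Theta+RU\Theta$ equals $\Theta(x)-M^0G(x,0)$, where the constant
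$M^0$ is the contribution of $\Theta$ to the kernel of $M_{-U}$. Rescaling the
radial equation shows that this solution vanishes at some $|x|=\rho(r_0+o(1))$.
Hence $M^0=\tau(1+o(1))$. Next, $\|U^{1/2}r_\omega\|=O(\rho^{d/2})$. By
(\ref{eq:nonradial}), $\psi=RUr_\omega$ satisfies
$$\epsilon\|\nabla\psi\|^2+\sigma^2\|\psi\|^2\leq\|U^{1/2}r_\omega\|\,\|U^{1/2}\psi\|
\leq C\rho^{d/2}\|\nabla\psi\|.$$
So $\|\psi\|_{H^1}=O(\rho^{d/2})$, and $r_\omega$ contributes $O(\rho^d)$ to the
kernel of $M_{-U}$. Thus that kernel is $\tau(1+o(1))$, and the kernel of
$\Phi_{-U}$ tends to $e^{\sigma x\cdot\omega}$ in $L^2(\{1/2\leq|x|\leq2\})$, both
uniformly in the angles.

Let $V_0=-U-t\tau\phi_1$, where $0<t<1$ and $\phi_1\geq0$ is smooth, has integral
$1$, and is supported near $e_1=(1,0,\dots,0)$. By Lemma \ref{l:basic}(b),
$$\tau^{-1}M_{V_0}(\omega,\omega')\to1-t\int\phi_1(x)e^{\sigma x\cdot(\omega+\omega')}dx
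\quad\text{uniformly as }\rho\to0.$$
For $t$ near $1$ and $\phi_1$ concentrated, the limit is as close as we like to
$M_*(\omega,\omega')=1-e^{\sigma e_1\cdot(\omega+\omega')}$. With
$z=\omega\cdot e_1$,
$$M_*(-\omega,-\omega)=1-e^{-2\sigma z},\qquad
(M_*\mcr M_*)(-\omega,-\omega)=2|\Sphere^{d-1}|e^{-\sigma z}\big(\cosh\sigma z-\Theta(e_1)\big).$$
Now $\Theta(e_1)$ is the mean of $\cosh(\sigma\omega\cdot e_1)$ over the sphere.
So the second expression changes sign at a unique $z(\sigma)\in(0,1)$, and the
first is positive there. If $\sigma'>\sigma$, then $\cosh\sigma'z$ is a strictly
convex function of $\cosh\sigma z$, and Jensen's inequality gives
$z(\sigma')>z(\sigma)$. Take for $\Gamma_j$ a short arc along which
$\omega\cdot e_1$ increases through $z(\sigma_j)$. By (\ref{eq:K}),
$$K_j(\omega,\omega)=\kappa^{-2}M(-\omega,-\omega)
+i\kappa^{-3}(M\mcr M)(-\omega,-\omega)+O(\tau^3).$$
Thus (b) holds if we first fix $t$ and $\phi_1$ suitably and then take $\rho$ small.

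For (a), write $u=u_0+u_1$ with $u_0$ the radial part, and impose the single
condition $u_0(\rho r_0)=0$. The form of $H_{-U}$ on the ball of radius $\rho r_0$
with Dirichlet conditions is nonnegative. Hence
$$\int|\nabla u|^2-U|u|^2\geq D+\epsilon\int|\nabla u_1|^2,\qquad
D=\int_{|x|>\rho r_0}|\nabla u_0|^2.$$
By the Cauchy--Schwarz inequality, $|u_0(r)|^2\leq(\tau^{-1}+\log_+r)D$ for
$r\geq\rho r_0$. Using $|u|^2\leq t^{-1/2}|u_0|^2+C_t|u_1|^2$ and
(\ref{eq:nonradial}), we get
$$\int t\tau\phi_1|u|^2\leq t^{1/2}(1+\tau\log2)D+C\tau\int|\nabla u_1|^2.$$
For small $\rho$, the form of $H_{V_0}$ is therefore at least a positive multiple
of $D+\int|\nabla u_1|^2$. The bounds for $u_0$ and $u_1$ just used now give (a).
\end{proof}

A distant bump which acts at $\sigma_j$ is invisible at smaller $\sigma$, but has
an exponentially large effect at larger $\sigma$. We remove that effect by placing
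a weaker bump at the antipodal point.

\begin{proof}[Proof of Theorem \ref{thm:prescribe}]
Fix $0<\gamma<\sigma_1/d$ with $(\sigma_j-\sigma_k)/\gamma\notin\Integers$ for
$j\neq k$. For large $L$ put $\phi_L(x)=e^{d\gamma L}\phi(e^{\gamma L}x)$ and
$Z_j=\int e^{\sigma_jL\omega\cdot e_1}d\omega$, which is comparable to
$e^{\sigma_jL}L^{(1-d)/2}$. Let $V=V_0-\sum_jW_j$, where
$$W_j(x)=q_jZ_j^{-2}\big(\phi_L(x-L\zeta_j)+L^{-d}\phi_L(x+L\zeta_j)\big),\qquad
\zeta_j\in\Gamma_j,\quad q_j\in[q_-,q_+].$$
Here $q_\pm>0$ are fixed so that
$q_-\Re K_j(\omega,\omega)<1<q_+\Re K_j(\omega,\omega)$ on each $\Gamma_j$. We call
a quantity {\em negligible} if it is $O(e^{-cL})$ for some $c>0$. All estimates
are uniform in the $\zeta_j$ and $q_j$. The norms $\|W_j\|_\infty$ are negligible.
So by Lemma \ref{l:base}(a), for large $L$ we have $N_V=1$, and the points
$-\sigma_j^2$ stay away from the spectrum of each operator below.

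Fix $j$ and take $(m,\sigma)=(m_j,\sigma_j)$. The function
$f(\omega)=Z_j^{-1}e^{\sigma L\omega\cdot\zeta_j}$ is an approximate identity at
$\zeta_j$, and $\|f\|^2=O(L^{(d-1)/2})$. For $k>j$ the operator $E^*W_kE$ is
negligible. Thus for $V_1=V_0-\sum_{k\geq j}W_k$, Lemma \ref{l:basic}(b) gives
$$M_{V_1}=M_{V_0}-q_jf\otimes f+\mathcal E,\qquad
\|\mathcal E\|=O(L^{-d}\|f\|^2)=O(L^{-(d+1)/2}).$$
We also have $\|V_1E\|=O(1)$. Applying the lemma again with $W=\sum_{k<j}W_k$, we
obtain $M_V=M_{V_1}-T^*T$. Here $T=(I+T_1)(W^{1/2}E+T_2)$ with $T_1$, $T_2$
negligible.

Let $p_k=\lfloor(\sigma-\sigma_k)/\gamma\rfloor$, and let $X$ be the span of the
functions
\begin{equation}\label{eq:span}
P(\omega)e^{\sigma L(\pm\omega\cdot\zeta_k-1)},\qquad k<j,
\end{equation}
where $P$ runs over a fixed basis of the polynomials of degree at most $p_k$ on
the sphere. Then $\mcr X=X$. If $g\perp X$, then $Eg$ vanishes to order $p_k+1$ at
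$\pm L\zeta_k$, and Taylor's theorem gives
$$\|W_k^{1/2}Eg\|\leq L^Ce^{(\sigma-\sigma_k-(p_k+1)\gamma)L}\|g\|.$$
The Gram matrix of the functions (\ref{eq:span}) is at least $L^{-C}$. Indeed,
entries belonging to different points $\pm\zeta_k$ are negligible, and a polynomial
of bounded degree has at least $L^{-C}$ of its norm on any cap of radius
$L^{-1/2}$. So if $g\in X$, there is a $k<j$ for which some derivative of $Eg$ of
order at most $p_k$ has modulus at least $L^{-C}e^{\sigma L}\|g\|$ at one of
$\pm L\zeta_k$. Taylor's theorem then gives
$\|W_k^{1/2}Eg\|\geq L^{-C}e^{(\sigma-\sigma_k-p_k\gamma)L}\|g\|$. If $\Pi$ is the
orthogonal projection onto $X$, we have shown that
\begin{equation}\label{eq:lock}
\|T(I-\Pi)\|\leq e^{-cL},\qquad\|T\Pi g\|\geq e^{cL}\|\Pi g\|.
\end{equation}
The bound on the Gram matrix also shows that unit vectors of $X$ are negligible
outside any fixed neighborhood of the points $\pm\zeta_k$, $k<j$. Hence $\Pi f$ is
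negligible and $\|\Pi M_{V_0}\|\to0$.

Suppose $(i\kappa\mcr-T^*T)g=h$. Taking the real part of the inner product with
$g$ gives $\|Tg\|^2\leq\|g\|\,\|h\|$. By (\ref{eq:lock}), both $\Pi g$ and
$(I-\Pi)T^*Tg$ have norm $O(e^{-cL})(\|g\|+\|h\|)$. As $T^*T$ is compact, it
follows that $i\kappa\mcr-T^*T$ is invertible, with
$$(i\kappa\mcr-T^*T)^{-1}=(i\kappa)^{-1}\mcr(I-\Pi)+O(e^{-cL}).$$
So $B=i\kappa\mcr-T^*T+M_{V_0}+\mathcal E$ is inverted by a Neumann series. We
compare this series with (\ref{eq:K}). We have $\|\mathcal E\|\,\|f\|^2\to0$, the
quantities $\langle\mcr f,f\rangle$ and $\Pi f$ are negligible,
$\|\Pi M_{V_0}\|\to0$, and $M_{V_0}\mcr f\to M_{V_0}(\cdot,-\zeta_j)$ uniformly.
Therefore
$$F_j:=1-q_j\langle B^{-1}f,f\rangle\to1-q_jK_j(\zeta_j,\zeta_j)\quad\text{as }L\to\infty.$$
For large $L$, then, $\Re F_j$ has opposite signs at $q_j=q_\pm$, and $\Im F_j$ has
opposite signs at the endpoints of $\Gamma_j$. By the Poincar\'e--Miranda theorem
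there are parameters for which all the $F_j$ vanish. Then $B^{-1}f$ is a null
vector of $M_V+i\kappa\mcr=B-q_jf\otimes f$, and Lemma \ref{l:basic}(a) finishes
the proof.
\end{proof}

\section{Potentials with maximal growth}\label{s:growth}

In this section we prove Theorem \ref{thm:growth}. The function $W$ will be a sum
of thin concentric layers, each given by the following proposition.

\begin{prop}\label{p:layer}
There are $\theta_0,c_0>0$, depending only on $d$, with the following property. Let
$$0<\theta\leq\theta_0,\qquad s\geq\theta^{-12},\qquad1\leq a\leq2,\qquad1\leq m\leq1/\theta.$$
Let $\mathcal V\subset L^\infty$ be the set of real potentials $V'$ supported in
$\{|x|\leq3\}$ with $|V'|\leq1/\theta$ for $|x|\leq a$ and $|V'|\leq e^{-7s}$ for
$|x|>a$. Then there are disjoint compact intervals $J_\iota\subset[s,2s]$, indexed
by a finite set $\mci$ with $\#\mci\geq c_0(\theta^6s)^d$, and real functions
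$W_\xi\in C_c^\infty(\{a<|x|<a+3\theta\})$, affine in $\xi\in[0,1]^{\mci}$, with
\begin{equation}\label{eq:small}
\|W_\xi\|_\infty\leq e^{-\theta s/2},\qquad
\|\partial^\alpha W_\xi\|_\infty\leq C_{\alpha,d}\,e^{-\theta s/2+10|\alpha|\theta^2s}.
\end{equation}
Moreover, there are continuous functions $F_\iota(\sigma,\xi,V')$ on
$J_\iota\times[0,1]^{\mci}\times\mathcal V$ so that:
\begin{enumerate}
\item[(a)] if $F_\iota=0$, then $\lambda_{m,\sigma}$ is a resonance of $H_{V'+W_\xi}$;
\item[(b)] $\Re F_\iota$ is positive at one endpoint of $J_\iota$ and negative at
the other;
\item[(c)] $\kappa\Im F_\iota<0$ when $\xi_\iota=0$, and $\kappa\Im F_\iota>0$ when
$\xi_\iota=1$.
\end{enumerate}
\end{prop}

The layer has four parts. A radial part dominates $V'$, and oscillates so that it
acts trivially on $\mch_l$ at many values of $\sigma$, for many $l$. A second part
splits these multiple zeros into simple ones. Two pairs of point masses then pull
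each zero to opposite sides of the real $\sigma$ axis. The last part controls the
strength of one of these two effects, separately for each zero.

\subsection{Notation and estimates for Bessel functions}

Set
\begin{gather*}
\delta=\theta^3,\qquad\eta=e^{-\theta^2s},\qquad n=\lfloor\delta^2s\rfloor,\qquad
q=\lfloor n/2\rfloor,\\
\rho=a+\theta,\qquad b=a+2\theta,\qquad J=[s,s+\delta s].
\end{gather*}
Let $\mcl$ be the set of odd integers in $[n/2,n]$. We take $\sigma\in J$. Until
the end of the proof of Proposition \ref{p:layer}, constants $C,c>0$ depend only
on $d$, and $\theta_0$ is as small as needed.

We write $X\lesssim Y$, or $X=\Ot(Y)$, if $|X|\leq e^{C\delta s}Y$, using norms for
vectors and operators. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. Since
$\delta s\geq s^{3/4}$, fixed powers of $s$ and $\theta$, as well as $|\kappa|$ and
$e^{Cn}$, are all $\approx1$. On the other hand, any quantity which is $\Ot(\eta)$
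is at most $\eta^{1/2}$, and $e^{-c\theta s}\leq\eta^{10}$.

With $v_l$ as in (\ref{eq:E}), put
$$w_l=1+e^{-3\theta s/2}v_l(b),\qquad\psi_l(r)=e^{-3\theta s/2}v_l(r)/w_l,\qquad
\varphi_l(r)=e^{\theta s}\psi_l(r).$$
Note that $\psi_l(b)+w_l^{-1}=1$. Let $w=\sum w_l\Pi_l$ and
$\Psi=e^{-3\theta s/2}Ew^{-1}$, so that
$(\Psi g)(r\omega)=\sum\psi_l(r)(\Pi_lg)(\omega)$. For a real, compactly supported
measure $\mu$ on $\Real^d$, define self-adjoint operators by
$$\langle Q(\mu)g,g'\rangle=\int\Psi g\,\overline{\Psi g'}\,d\mu,\qquad
Q_1(\mu)=e^{2\theta s}Q(\mu).$$
An {\em inner measure} is a real measure on $\{\rho\leq|x|\leq\rho+\delta\}$ with
total variation $\Ot(1)$. We denote by $S_r$ the measure $d\omega$ on the sphere
of radius $r$, and by $\dirac_x$ the unit mass at $x$. Finally, $Z_l^\omega\in\mch_l$
is defined by $\langle g,Z_l^\omega\rangle=(\Pi_lg)(\omega)$. Its norm is bounded
below, and it and its derivatives in $\omega$ grow at most polynomially in $l$.

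We recall some facts about $I_\nu(z)$ for $z\geq1$. The bounds of Amos \cite{amos},
$$\sqrt{z^2+(\nu+1)^2}-\nu-1\leq zI_{\nu+1}(z)/I_\nu(z)\leq\sqrt{z^2+\nu^2}-\nu,$$
and the identity $zI_\nu'=\nu I_\nu+zI_{\nu+1}$ give
\begin{equation}\label{eq:logder}
\partial_r\log v_l(r)=\sqrt{\sigma^2+\nu^2/r^2}+O(1),\qquad1\leq r\leq3.
\end{equation}
We also have $I_\nu(z)\leq e^z\min(1,(z/2)^\nu/\nu!)$. By Stirling's formula, the
terms of the power series of $I_\nu$ satisfy
\begin{equation}\label{eq:term}
\frac{(z/2)^{2k+\nu}}{k!\,(k+\nu)!}\geq cz^{-1}e^{z-4(j+\nu)^2/z},\qquad
k=\lfloor z/2\rfloor+j,\quad j\geq0.
\end{equation}
For complex $z$ with $|\arg z|\leq\pi/4$, the uniform expansions
\cite[Section 10.41]{nist} give
\begin{equation}\label{eq:debye}
I_\nu'(z)/I_\nu(z)=(1+\nu^2/z^2)^{1/2}\big(1+O(1/\nu)\big),\qquad\nu\to\infty.
\end{equation}

\begin{lemma}\label{l:est}
The following hold for $\sigma\in J$.
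\begin{enumerate}
\item[(a)] There is a $C_1\geq2$ so that $v_l(3)\leq e^{-l}$ for $l>C_1s$. If
$l\leq s/10$, then $w_l\geq e^{s/2}$. If $l\leq n$, then $v_l(r)\approx e^{sr}$ on
$[1,3]$ and $\varphi_l(r)\approx1$ on $[\rho,\rho+\delta]$.
\item[(b)] If $\|g\|=1$, then $|\Psi g(x)|+|\nabla\Psi g(x)|\lesssim e^{s(|x|-b)}$
for $a\leq|x|\leq b+\delta$, and $|\Psi g(x)|\lesssim e^{-2\theta s}$ for $|x|\leq a$.
\item[(c)] If $\mu$ is an inner measure, then $Q_1(\mu)=\Ot(1)$ and
$w^{-1}Q_1(\mu)=\Ot(\eta^{10})$.
\item[(d)] We have $\psi_k(b)/w_k\approx1$ for two consecutive integers $k>n$.
\item[(e)] The numbers $\varrho_k=e^{2\theta s}v_k(\rho)^2/v_k(b)^2$ satisfy
$|\varrho_l-\varrho_k|\gtrsim1$ for $l\leq n$ and $k\neq l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the upper bound for $I_\nu$ and from (\ref{eq:term}) with
$j=0$. It shows that the degrees $l>C_1s$ contribute $O(e^{-s})$ in (b) and (c).
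In the remaining degrees, (b) follows from $\psi_l(r)\leq v_l(r)/v_l(b)$, from
(\ref{eq:logder}), and from the fact that $v_l$ is increasing. The first claim of
(c) follows from (b). For the second it is enough to see that
$\varphi_l(r)/w_l\lesssim\eta^{10}$ on $[\rho,\rho+\delta]$. There
$$\varphi_l(r)\leq C\exp\big(\theta s-(\theta-\delta)\sqrt{s^2+l^2/9}\big).$$
This is $\Ot(e^{-c\theta s})$ for $l\geq s/10$. For $l\leq s/10$ it is $\Ot(1)$, and
we use $w_l\geq e^{s/2}$.

By (a), the decreasing sequence $e^{-3\theta s/2}v_k(b)$ passes through $1$ between
$k=s/10$ and $k=C_1s+1$. By Amos's bounds the ratio of consecutive terms is bounded
below in that range. This gives (d). For (e), Bessel's equation gives
$$\partial_z\log\frac{I_{\nu+1}(z)}{I_\nu(z)}
=\frac{2\nu+1}{zI_\nu(z)I_{\nu+1}(z)}\int_0^zI_\nu(t)I_{\nu+1}(t)\frac{dt}{t}>0.$$
Integrating over $[z-1,z]$ only shows that this is at least $cz^{-2}$ when
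$z\geq\nu+2$. So $\varrho_k$ is decreasing, and
$\varrho_{k+1}\leq(1-c\theta/s)\varrho_k$ for $k\leq n$. Since $\varrho_l\approx1$
for $l\leq n$, we obtain (e).
\end{proof}

\subsection{The radial part}

\begin{lemma}\label{l:radial}
There are $t_1\in[0,1]$ and a radial inner measure $\mu_0$, independent of
$\sigma$, so that $Q(t_1S_b)+Q_1(\mu_0)=\sum_k\psi_k(b)^2p_k(\sigma)\Pi_k$, where the
real functions $p_k$ have the following properties on $J$.
\begin{enumerate}
\item[(a)] $p_k=\Ot(1)$ for all $k$, and $p_k',p_k''=\Ot(1)$ for $k\leq C_1s$.
\item[(b)] For $l\in\mcl$, $p_l$ has zeros $\sigma_{l,1}<\dots<\sigma_{l,q}$ with
$|p_l'(\sigma_{l,j})|\gtrsim1$. They are at distance at least $1$ from each other
and from $\partial J$.
\item[(c)] $|p_l|+|p_k|\gtrsim1$ for $l\in\mcl$, $k\leq C_1s$, $k\neq l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $v_l(r)^2=f_l(\sigma r)$. The function $f_l$ is entire and has nonnegative
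Taylor coefficients, so $|f_l(z)|\leq Ce^{2|z|}$. Let $r_*=\rho+i\delta$ and
$l\in\mcl$. By (\ref{eq:debye}) and Lemma \ref{l:est}(a),
\begin{equation}\label{eq:phase}
|f_l(\sigma r_*)|\approx e^{2s\rho},\qquad
\partial_\sigma\log f_l(\sigma r_*)=2r_*+O(\delta^2).
\end{equation}
We approximate evaluation at $r_*$ by Lagrange interpolation at the nodes
$r_j=\rho+j\delta/K$, $0\leq j\leq K$. The interpolation weights $\gamma_j$ satisfy
$\sum|\gamma_j|\leq(4K)^K/K!\leq(4e)^K$. Hermite's remainder formula on the circle
$|r-\rho|=5\delta$ gives
$$\Big|f_l(\sigma r_*)-\sum_j\gamma_jf_l(\sigma r_j)\Big|\lesssim2^{-K}e^{2s\rho}$$
for complex $\sigma$ within distance $1$ of $J$, uniformly in $K$. Take
$K=\lceil C\delta s\rceil$, with $C$ so large that on $J$ this error and its
derivative are at most $e^{-\delta s}|f_l(\sigma r_*)|$.

Put $\mu_0=t_2S_\rho+\sum_j(\Re\gamma_j)S_{r_j}$, with $t_1,t_2\in[0,1/H]$ and
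$H=e^{C'\delta s}$. Then
$$p_k=t_1+t_2\varrho_k+e^{2\theta s}v_k(b)^{-2}\sum_j(\Re\gamma_j)f_k(\sigma r_j).$$
Part (a), with constants independent of $C'$, follows from (\ref{eq:logder}) and
Bessel's equation. If $C'$ is large, then for $l\in\mcl$ the function $p_l$ is a
positive function of size $\approx1$ times
$$\cos\big(\arg f_l(\sigma r_*)\big)+O_{C^1(J)}(e^{-\delta s}).$$
By (\ref{eq:phase}) the argument has derivative $2\delta+O(\delta^2)$, so it
increases by $2\delta^2s(1+O(\delta))$ over $J$. This proves (b).

For (c), take $C'$ so large that also $H\geq2C_1s$, $|p_k'|\leq H$ for
$k\leq C_1s$, and $|\varrho_l-\varrho_k|\geq1/H$ in Lemma \ref{l:est}(e). Choose
$(t_1,t_2)$ uniformly at random and set $\epsilon=H^{-8}$. For fixed $\sigma$, $l$
and $k$, the probability that $|p_l|,|p_k|\leq2\epsilon$ is at most
$16\epsilon^2H^3$. There are at most $H^2$ pairs $(l,k)$, and $J$ has an
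$\epsilon/H$-net with at most $H^2/\epsilon$ points. Since $16\epsilon H^7<1$, some
$(t_1,t_2)$ avoids all these events on the net. Then
$\max(|p_l|,|p_k|)\geq\epsilon$ on all of $J$.
\end{proof}

\subsection{Splitting the multiple zeros}

Let $\mch_l^+$ and $\mch_l^-$ be the subspaces of $\mch_l$ of functions even and
odd in $x_1$. Then $\dim\mch_l^+=\binom{l+d-2}{d-2}$. We identify spherical
harmonics with homogeneous harmonic polynomials. For homogeneous polynomials of
degree at most $2n$, the norms in $L^2(\Sphere^{d-1})$ and
$L^\infty(\Sphere^{d-1})$ and the sum of the moduli of the coefficients agree up
to factors $e^{Cn}$. For the purposes of $\lesssim$ we need not distinguish them.

\begin{lemma}\label{l:split}
There are a set $\Sigma\subset\Sphere^{d-1}\cap\{x_1=0\}$ of $(n+1)^{d-2}$ points
and weights $t_\zeta\in[1,2]$, $\zeta\in\Sigma$, with the following property. For
each $l\in\mcl$, the eigenvalues of
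$A_l=\sum_{\zeta}t_\zeta Z_l^\zeta\otimes Z_l^\zeta$ on $\mch_l^+$ are simple, are
$\approx1$, and have mutual distances $\gtrsim1$.
\end{lemma}
\begin{proof}
Let $\Sigma$ consist of the directions of the vectors $(0,1,j_3/n,\dots,j_d/n)$
with integers $0\leq j_i\leq n$. For $Y\in\mch_l^+$, Lagrange interpolation bounds
the coefficients of $Y(0,x')$ by $e^{Cn}\max_\Sigma|Y|$. Moreover
$Y=\sum_kx_1^{2k}(-\Delta_{x'})^kY(0,x')/(2k)!$, and $\Delta_{x'}$ increases the
coefficient norm by a factor of at most $l^2$. Hence
$\sum_\zeta Z_l^\zeta\otimes Z_l^\zeta\approx I$ on $\mch_l^+$.

To separate the eigenvalues we use Minami's estimate \cite{minami}, with the proof
of \cite{cgk}. Choose the $t_\zeta$ independently and uniformly. Let $N$ be the
number of eigenvalues of $A_l$ on $\mch_l^+$ in an interval $\Gamma$. Then
$N\lesssim\sum_\zeta\langle1_\Gamma(A_l)Z_l^\zeta,Z_l^\zeta\rangle$. The term
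indexed by $\zeta$ is the sum of $\partial\tau/\partial t_\zeta$ over the
eigenvalues $\tau$ in $\Gamma$. By interlacing, its integral in $t_\zeta$ is at
most $|\Gamma|$. Hence $\mathbb EN\lesssim|\Gamma|$. By interlacing again,
$N-1\leq N^\zeta$, where $N^\zeta$ is computed with $t_\zeta$ replaced by an
independent copy. Integrating first in $t_\zeta$ in each term, we find
$\mathbb E[N(N-1)]\lesssim|\Gamma|^2$. Cover the range of the eigenvalues by
overlapping intervals of length $2\epsilon$. It follows that the probability that
some $A_l$ has two eigenvalues within $\epsilon$ of each other is $\Ot(\epsilon)$.
This is less than $1$ for a suitable $\epsilon\gtrsim1$.
\end{proof}

Let $\mu_1=\frac12\sum_\zeta t_\zeta(\dirac_{\rho\zeta}+\dirac_{-\rho\zeta})$ and
$\mathcal A=Q_1(\mu_1)$. The operator $\mathcal A$ commutes with $\mcr$, its range
consists of functions even in $x_1$, and
$\Pi_l\mathcal A\Pi_l=\varphi_l(\rho)^2A_l$. Note that $A_l=0$ on $\mch_l^-$. We fix
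a real orthonormal basis of each $\mch_l^+$, $l\in\mcl$, consisting of eigenvectors
$Y$ of $A_l$, with eigenvalues $\tau_Y$.

\subsection{Independent control of the zeros}

Write $Z_l=Z_l^{e_1}$. Consider the triples $\iota=(l,j,Y)$ with $l\in\mcl$,
$1\leq j\leq q$, and $Y$ in the basis of $\mch_l^+$ just chosen. Their number $D$
satisfies $cn^d\leq D\leq Cn^d$. To each we attach the real linear functional
$$L_\iota(\mu)=\langle Q_1(\mu)Y,Z_l\rangle\big|_{\sigma=\sigma_{l,j}}.$$

\begin{lemma}\label{l:control}
There are a set $\mci$ of at least $D/4$ triples, inner measures $\mu_\iota$ for
$\iota\in\mci$, and a point $y\in\Sphere^{d-1}$ with the following properties. For
$\iota,\iota'\in\mci$, $L_{\iota'}(\mu_\iota)$ is $1$ if $\iota=\iota'$ and is $0$
otherwise. For all $(l,j,Y)\in\mci$, $|Y(y)|\approx1$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:top}
\|\Pi_{2l}(YZ_l)\|\gtrsim\|Y\|,\qquad Y\in\mch_l,\quad l\leq n.
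\end{equation}
For a homogeneous polynomial $P$, let $[P]$ be its remainder modulo $|x|^2$,
obtained by repeatedly replacing $x_2^2$ with $-\sum_{i\neq2}x_i^2$. In degree at
most $2n$ we have $\|[P]\|\lesssim\|P\|$. If $Y\in\mch_l$, then $Y=\Pi_l[Y]$, and so
$\|Y\|\lesssim\|[Y]\|$. Since $Z_l$ is a polynomial in $x_1$ and $|x|^2$, we have
$[Z_l]=c_lx_1^l$, and $|c_l|\gtrsim1$ by the last inequality. Finally
$[\Pi_{2l}(YZ_l)]=[YZ_l]=c_lx_1^l[Y]$. This proves (\ref{eq:top}).

Consequently, for each basis vector $Y'\in\mch_l^+$ there is a real
$h_{Y'}\in\mch_{2l}$ of norm $\Ot(1)$ so that
$\int h_{Y'}YZ_l\,d\omega=\langle Y,Y'\rangle$ for all $Y\in\mch_l^+$. Form the
$D\times D$ matrix $\mathbf L$ whose entry in row $(l,j,Y)$ and column $(l',k,Y')$ is
$$L_{(l,j,Y)}(h_{Y'}S_{\rho+k/s})
=\varphi_l(\rho+k/s)^2\big|_{\sigma=\sigma_{l,j}}\int h_{Y'}YZ_l\,d\omega.$$
The entries are $\Ot(1)$. They vanish if $l'>l$, and also if $l'=l$ and $Y'\neq Y$.
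Thus $\mathbf L$ is block triangular. Up to a factor $\approx1$ in each row, its
diagonal blocks are the $q\times q$ matrices
$\big(e^{-2s\rho}f_l(\sigma_{l,j}(\rho+k/s))\big)_{j,k}$.

We bound the determinant of such a block from below. Write
$e^{-2s\rho}f_l(s\rho z)=\sum_ia_iz^{2l+2i}$, with $a_i\geq0$. By (\ref{eq:term}),
$a_{2i}\gtrsim1$ for the $q$ consecutive values of $i$ starting at
$\lfloor s\rho/2\rfloor$. Expand the determinant by the Cauchy--Binet formula. All
the terms are nonnegative, because generalized Vandermonde determinants with
increasing positive nodes are positive. Keep only the term belonging to these $q$
exponents. It contains the ordinary Vandermonde determinants of the numbers
$(\sigma_{l,j}/s)^4$ and $(1+k/(s\rho))^4$, and further powers of these numbers,
which are at least $1$. In both lists consecutive numbers differ by at least $1/s$.
So each Vandermonde determinant is at least
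$$\prod_{j<q}\frac{j!}{s^j}\geq\Big(\frac{q!}{s^q}\Big)^q,\qquad\text{and}\qquad
\frac{q!}{s^q}\geq\Big(\frac{\delta^2}{9}\Big)^{\delta^2s}\geq e^{-\delta s}.$$
We conclude that for some $H=e^{C\delta s}$ the rows of $\mathbf L$ have norm at
most $H$, while $|\det\mathbf L|\geq H^{-D}$.

Choose $D'=\lceil D/2\rceil$ rows which span a parallelepiped of the largest
possible volume. Let $\epsilon$ be the distance from one of them to the span $X$
of the other $D'-1$. By maximality every row of $\mathbf L$ is within $\epsilon$ of
$X$. Hence $H^{-D}\leq H^{D'-1}\epsilon^{D-D'+1}$, and $\epsilon\geq H^{-3}$. The
chosen rows therefore have a dual system of vectors of norm at most $H^3$. The
corresponding combinations of the measures $h_{Y'}S_{\rho+k/s}$ are the $\mu_\iota$.

It remains to find $y$. The Remez inequality of \cite{br-ga} states that
$\sup_K|P|\leq(4d|K|/|K'|)^n\sup_{K'}|P|$, if $P$ has degree at most $n$ and $K'$ is
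a measurable subset of a convex body $K\subset\Real^d$. Applied to cones in the
unit ball, it shows that each $Y$ satisfies $|Y|\gtrsim1$ on at least half of the
sphere. By Fubini's theorem, some $y$ works for at least half of the chosen rows.
These rows form $\mci$.
\end{proof}

\subsection{Construction of one layer}

\begin{proof}[Proof of Proposition \ref{p:layer}]
Define
\begin{align*}
\mu_2&=\eta^4(\dirac_{be_1}-\dirac_{-be_1})+\eta^7(\dirac_{by}+\dirac_{-by}),\\
\mu^\xi&=t_1S_b+\mu_2+e^{2\theta s}\Big(\mu_0+\eta^2\mu_1
+\eta^4\sum_{\iota\in\mci}\xi_\iota\mu_\iota\Big).
\end{align*}
Let $W_\xi$ be the convolution of $e^{-3\theta s}\mu^\xi$ with a standard mollifier
of radius $\eta^{10}$. This measure has total variation $\Ot(e^{-\theta s})$, so
(\ref{eq:small}) holds, as does the condition on the support.

{\em Step 1: the operator.} Let $V=V'+W_\xi$ with $V'\in\mathcal V$. Then
$\|(H_V+\sigma^2)^{-1}\|\leq1$. We study
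$$B=w^{-1}(M_V+i\kappa\mcr)w^{-1}.$$
For $\|g\|=1$, Lemma \ref{l:est}(b) and the bound $|Ew^{-1}g|\leq Ce^{3\sigma}$ on
$\{|x|\leq3\}$ give
$$\int|V'||Ew^{-1}g|^2\lesssim e^{3\theta s-4\theta s}+e^{-s},\qquad
\int|W_\xi||Ew^{-1}g|^2\lesssim1.$$
With (\ref{eq:small}) this implies $\|VEw^{-1}\|^2\lesssim e^{-\theta s/2}$. Thus
both $E^*V'E$ and the term $E^*VRVE$ of $M_V$ contribute $\Ot(\eta^{10})$ to $B$. By
the gradient bound of Lemma \ref{l:est}(b),
$w^{-1}E^*W_\xi Ew^{-1}=Q(\mu^\xi)+\Ot(\eta^{10})$. Therefore
\begin{equation}\label{eq:B}
B=B_0+\eta^2\mathcal A+\eta^4\mathcal U+\mathcal P+\Ot(\eta^{10}),
\end{equation}
where $\mathcal U=Q_1(\sum\xi_\iota\mu_\iota)=\Ot(1)$,
$\mathcal P=Q(\mu_2)=\Ot(\eta^4)$, and
$$B_0=\sum_k\beta_k\Pi_k,\qquad\beta_k=\psi_k(b)^2p_k(\sigma)+i\kappa(-1)^kw_k^{-2}.$$

{\em Step 2: the intervals.} For $\iota=(l,j,Y)\in\mci$ put
$$x_\iota(\sigma)=\psi_l(b)^2p_l(\sigma)+\eta^2\varphi_l(\rho)^2\tau_Y.$$
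By Lemma \ref{l:radial}, $|x_\iota'|\gtrsim1$ for $|\sigma-\sigma_{l,j}|\leq\eta$, and
$x_\iota(\sigma_{l,j})=\Ot(\eta^2)$. So there is an interval $J_\iota$, on which
$\sigma-\sigma_{l,j}=\Ot(\eta^2)$, which $x_\iota$ maps monotonically onto
$[-\eta^3,\eta^3]$. On $J_\iota$ we have $p_l=\Ot(\eta^2)$. These intervals are
disjoint. For different $l$ this follows from Lemma \ref{l:radial}(c), for different
$j$ from Lemma \ref{l:radial}(b), and for different $Y$ from Lemma \ref{l:split}.

From now on $\sigma\in J_\iota$. We claim that
\begin{equation}\label{eq:beta}
\beta_l=-\eta^2\varphi_l(\rho)^2\tau_Y+x_\iota+\Ot(\eta^{10}),\qquad
|\beta_k|\approx1\quad\text{for }k\neq l.
\end{equation}
The first statement holds because $w_l\geq e^{s/2}$. For the second, if $w_k\leq2$
then $|\Im\beta_k|\gtrsim1$. Otherwise $\psi_k(b)\geq1/2$ and $k\leq C_1s$, and then
$|\Re\beta_k|\gtrsim1$ by Lemma \ref{l:radial}(c).

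{\em Step 3: the function $F_\iota$.} Decompose
$Y^\perp=(\mch_l\ominus\Complex Y)\oplus\mch_l^\perp$, and consider the compression of
$B$ to $Y^\perp$. Its first diagonal block is
$\eta^2\varphi_l(\rho)^2(A_l-\tau_Y)+\Ot(\eta^3)$, which has an inverse of size
$\Ot(\eta^{-2})$ by Lemma \ref{l:split}. The second diagonal block has an inverse of
size $\Ot(1)$, and the off-diagonal blocks are $\Ot(\eta^2)$. Taking a Schur
complement, we see that the compression is invertible. Hence there are a unique
$u\in Y+Y^\perp$ and a unique number $F_\iota$ with
\begin{equation}\label{eq:u}
Bu=F_\iota Y.
\end{equation}
They depend continuously on $(\sigma,\xi,V')$. If $F_\iota=0$, then $w^{-1}u$ is a
null vector of $M_V+i\kappa\mcr$. This proves (a), by Lemma \ref{l:basic}(a).

The components of $BY$ in the two summands of $Y^\perp$ are $\Ot(\eta^4)$ and
$\Ot(\eta^2)$. So the corresponding components $u_1,u_2$ of $u$ satisfy
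$$\eta^2\|u_1\|\lesssim\eta^4+\eta^2\|u_2\|,\qquad\|u_2\|\lesssim\eta^2(1+\|u_1\|).$$
It follows that
\begin{equation}\label{eq:uY}
u=Y+\Ot(\eta^2),\qquad F_\iota=\langle Bu,Y\rangle=x_\iota(\sigma)+\Ot(\eta^4).
\end{equation}
This proves (b).

{\em Step 4: the values of $\Psi u$ on the support of $\mu_2$.} Let $u_{\ev}$ and
$u_{\odd}$ be the even and odd parts of $u$ with respect to $\mcr$. Let $u^-$ be the
part of $u$ which is odd in $x_1$. Since $Y$ is odd under $\mcr$ and $\mathcal A$
commutes with $\mcr$, (\ref{eq:u}) gives
$(B_0+\eta^2\mathcal A)u_{\ev}=\Ot(\eta^4)$. Hence $u_{\ev}=\Ot(\eta^4)$, and
\begin{equation}\label{eq:sums}
\Psi u(b\omega)+\Psi u(-b\omega)=\Ot(\eta^4),\qquad\omega\in\Sphere^{d-1}.
\end{equation}
By (\ref{eq:uY}),
\begin{equation}\label{eq:diffy}
\Psi u(by)-\Psi u(-by)=2\psi_l(b)Y(y)+\Ot(\eta^2).
\end{equation}
Since $Y$ is odd under $\mcr$ and even in $x_1$, we have $Y(\pm e_1)=0$. Thus
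(\ref{eq:uY}) also gives $\mathcal Pu=\Ot(\eta^6)$. Both $Y$ and $\mathcal Au$ are
even in $x_1$, so (\ref{eq:u}) implies
$$B_0u^-=-\eta^4(\mathcal UY)^-+\Ot(\eta^6).$$
In particular $(I-\Pi_l)u^-=\Ot(\eta^4)$. Now $Z_l\in\mch_l^-$, because $l$ is odd.
Also $\langle\mathcal UY,Z_l\rangle=\xi_\iota+\Ot(\eta^2)$, by Lemma \ref{l:control}
and the fact that $\sigma-\sigma_{l,j}=\Ot(\eta^2)$. Pairing with $Z_l$ therefore gives
$\beta_l\langle u^-,Z_l\rangle=-\eta^4\xi_\iota+\Ot(\eta^6)$. As
$|\beta_l|\approx\eta^2$, we obtain
\begin{equation}\label{eq:diffe}
\Psi u(be_1)-\Psi u(-be_1)=2\Psi u^-(be_1)=\gamma\eta^2\xi_\iota+\Ot(\eta^4),
\end{equation}
where $\gamma=-2\eta^2\psi_l(b)/\beta_l$ has modulus $\approx1$.

{\em Step 5: the imaginary part.} Since $M_V$ is self-adjoint and
$F_\iota=\langle Bu,u\rangle$, we have the exact identity
\begin{equation}\label{eq:im}
\Im F_\iota=\kappa\big(\|w^{-1}u_{\ev}\|^2-\|w^{-1}u_{\odd}\|^2\big).
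\end{equation}
We have $Q(\dirac_{b\omega})u=\Psi u(b\omega)\sum_k\psi_k(b)Z_k^\omega$ and
$Z_k^{-\omega}=(-1)^kZ_k^\omega$. So by (\ref{eq:sums})--(\ref{eq:diffe}),
$$\mathcal Pu=\gamma\eta^6\xi_\iota\sum_{k\text{ even}}\psi_k(b)Z_k^{e_1}
+2\eta^7\psi_l(b)Y(y)\sum_{k\text{ odd}}\psi_k(b)Z_k^{y}+\Ot(\eta^8).$$
Apply $w^{-1}(I-\Pi_l)$ to (\ref{eq:u}). By Lemma \ref{l:est}(c), the terms containing
$\mathcal A$ and $\mathcal U$ are $\Ot(\eta^{10})$. Since also
$w^{-1}\Pi_lu=\Ot(\eta^{10})$, we find
$$w^{-1}u=-\sum_{k\neq l}\beta_k^{-1}w_k^{-1}\Pi_k\mathcal Pu+\Ot(\eta^{10}).$$
By (\ref{eq:beta}) and Lemma \ref{l:est}(a) and (d), there are therefore positive
$\gamma_1,\gamma_2\approx1$ with
$$\|w^{-1}u_{\ev}\|=\gamma_1\eta^6\xi_\iota+\Ot(\eta^8),\qquad
\|w^{-1}u_{\odd}\|=\gamma_2\eta^7+\Ot(\eta^8).$$
The odd part is the larger one when $\xi_\iota=0$, and the even part is the larger
one when $\xi_\iota=1$. With (\ref{eq:im}), this proves (c).
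\end{proof}

\subsection{Infinitely many layers}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By scaling, and by decreasing $a'$, we may assume $a=1$ and $a'\leq2$. Choose
$\theta_1\leq\theta_0$ with $5\theta_1\leq a'-1$ and $1/\theta_1\geq\|V_0\|_\infty+1$.
Set $\theta_k=\theta_1k^{-2}$, $a_1=1$ and $a_{k+1}=a_k+3\theta_k$, so that $a_k<a'$.
Let $m_k=m$ when $k$ is an odd multiple of $2^{m-1}$. Then $m_k\leq k\leq1/\theta_k$.
Let $s_k$ be any sequence with
\begin{equation}\label{eq:sk}
s_k\geq\theta_k^{-12},\qquad\theta_{k+1}s_{k+1}\geq14s_k.
\end{equation}
Apply Proposition \ref{p:layer} with $(\theta_k,s_k,a_k,m_k)$ to obtain $\mci_k$ and
$W^k_{\xi^k}$, and put $W=\sum_kW^k_{\xi^k}$. By (\ref{eq:small}) the series converges
in $C^\infty$, uniformly in the parameters, and its sum tends to $0$ in $C^\infty$ as
$\theta_1\to0$. The layers have disjoint supports. So by (\ref{eq:small}) and
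(\ref{eq:sk}), the potential $V_0+W-W^k_{\xi^k}$ belongs to the set $\mathcal V$ of the
$k$th layer, for all values of the parameters.

The functions $F_\iota$ of all the layers are thus continuous on the compact space
$$\prod_{k\geq1}\prod_{\iota\in\mci_k}\big(J_\iota\times[0,1]\big),$$
whose coordinates are the pairs $(\sigma_\iota,\xi_\iota)$. Any finite number of them
have a common zero. To see this, freeze the other coordinates and apply the
Poincar\'e--Miranda theorem, using (b) and (c) of Proposition \ref{p:layer}. By
compactness all the $F_\iota$ have a common zero. For the corresponding $V=V_0+W$,
\begin{equation}\label{eq:count}
\Nim_{V,\pm m_k}(2s_k)\geq c_0(\theta_k^6s_k)^d\quad\text{for all }k.
\end{equation}

For (ii), choose the $s_k$ successively so large that
$h(2s_k)\leq(\theta_k^6s_k)^d/k$. Each $m\geq1$ equals $m_k$ for infinitely many $k$,
so (\ref{eq:count}) gives the claim.

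For (i), take $s_{k+1}=14s_k/\theta_{k+1}$. This sequence grows faster than $(k!)^2$,
so (\ref{eq:sk}) holds if $s_1$ is large. Fix $m\geq1$. For large $r$ there is a $k$
with $m_k=m$ and $2s_k\leq r<2s_{k+2^m}$. Then $k\leq\log r$, and
$\theta_k^6s_k\geq rk^{-C}$ with $C$ depending on $m$ but not on $r$. Now
(\ref{eq:count}) gives $\Nim_{V,\pm m}(r)\geq r^d(\log r)^{-C_m}$.
\end{proof}

\end{document}
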